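# Sharp bounds on the extra work and the power of finite-time quantum Otto engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The performance of a finite-time quantum Otto engine is limited by the extra work spent in its adiabatic strokes. Chen, Sun and Dong designed protocols that cancel this work at isolated control times for a two-level system and a harmonic oscillator. We ask how small the extra work can be made by any protocol, for any working medium driven through one linear coupling. We prove that a monotone stroke of amplitude $\delta$ and duration $\tau\le\pi/\Omega$ costs at least $\frac12\chi_0\delta^2\cos^2(\Omega\tau/2)$. Here $\chi_0$ is the least adiabatic susceptibility along the stroke and $\Omega$ is a sum-rule frequency. A similar formula covers all bounded protocols. These bounds hold at any temperature and driving strength, and they are attained. They yield a power–efficiency constraint for many-body engines, and minimum frictionless times that vanish neither for large systems nor for weak strokes. A refined bound, built on the adiabatic equation of state, gives the exact optimum over monotone protocols at every control time for the two-level system, the oscillator and all scale-invariant trapped gases. For the oscillator, the power at the quasi-static efficiency is more than twice that of the earlier protocol.

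## I. Introduction

A heat engine delivers power only if its cycle takes a finite time, and a finite time usually costs efficiency. For Carnot-like cycles this trade-off follows from a general law for the dissipation in the isothermal strokes [1]. In the quantum Otto cycle [2] the loss comes from transitions in the two isolated strokes. They require extra work, also called inner friction. Shortcuts to adiabaticity can remove it, often by adding terms to the Hamiltonian [3]. We consider the case where only the original control parameter is available.

Chen, Sun and Dong [4] studied this case for a two-level system and a harmonic oscillator. They showed that the extra work oscillates with the control time. They then designed monotone protocols for which it vanishes at discrete times, to first order in the adiabatic expansion, so that the engine reaches its quasi-static efficiency at nonzero power. Related protocols appear in Refs. [5,6]. Their analysis leaves open which protocol is best, and it does not reach media with many levels. They also point to the lack of a general principle for optimizing the Otto cycle.

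Exact optima are known for special systems. Bang-bang control solves the problem for the oscillator and for simple spin systems when the parameter may move back and forth [7–10]. Work extraction has also been optimized when the controls form a Lie algebra [11]. Recent studies of Otto engines use timed pauses for one or two qubits [12] and numerical optimal control for the Ising chain [13]. Linear response treats general media, but only for weak strokes [14]. General speed limits have other weaknesses. Those based on state overlaps become uninformative for large systems [15]. The commutator bound on annealing times [16] survives that limit, but it tends to zero with the amplitude of the stroke.

In this paper we derive lower bounds on the extra work that hold for any medium and any amplitude, and that can be attained. The idea is to follow only two mean values, which move in a plane with a speed limited by a sum rule. Among monotone protocols the comparison favors a single plateau: jump, hold, and jump again. Such protocols have been used before [17,18], and the corresponding minimum times for one linear oscillator are classical results of input shaping [19]. What is new here is the proof that the linear-oscillator values bound every quantum system, and that the plateau is the exact monotone optimum at every duration for the media of Ref. [4] and for scale-invariant gases.

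Section II sets up the cycle, and Sec. III gives the general bounds. Sections IV and V apply them to the two-level engine and to the harmonic engine, including interacting gases. Section VI concludes. Two appendices complete the proofs.

## II. Finite-time quantum Otto engine

We use the cycle of Ref. [4] and set $\hbar=1$. Two isolated strokes last $\tau_1$ and $\tau_3$ and start from the hot and the cold Gibbs state, respectively. The isochores thermalize the medium completely, and their duration is neglected. If the two strokes require extra work $W_1$ and $W_3$, the power and efficiency are

$$
P=\frac{W_{\rm T}^{\rm adi}-W_1-W_3}{\tau_1+\tau_3},\qquad
\eta=\frac{W_{\rm T}^{\rm adi}-W_1-W_3}{Q_{\rm h}^{\rm adi}-W_3}. \tag{1}
$$

Here $W_{\rm T}^{\rm adi}$ and $Q_{\rm h}^{\rm adi}$ are the quasi-static net work and absorbed heat, and $\eta^{\rm adi}=W_{\rm T}^{\rm adi}/Q_{\rm h}^{\rm adi}$. In the engine regime both $P$ and $\eta$ decrease with $W_1$ and $W_3$. It is therefore enough to minimize the extra work of each stroke at fixed duration.

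The Hamiltonian is

$$
H(\lambda)=H_0-\lambda X, \tag{2}
$$

with arbitrary $H_0$ and $X$. A stroke takes $\lambda$ from $\lambda_i$ to $\lambda_f$ in time $\tau$. Protocols are piecewise continuous and may jump, also at the two ends. Changing the signs of $\lambda$ and $X$ if necessary, we take $\delta=\lambda_f-\lambda_i>0$. For unbounded operators we assume that the mean values below are finite and obey the Ehrenfest equations.

As in Ref. [4], the levels $E_n(\lambda)$ are assumed not to cross in a neighborhood of the stroke. Crossings between sectors of a symmetry shared by $H_0$ and $X$ are harmless, because every unitary used below preserves the sectors. With the initial Gibbs populations $p_n$, the adiabatic energy and susceptibility are

$$
\mathcal E(\lambda)=\sum_np_nE_n(\lambda),\qquad \chi(\lambda)=-\mathcal E''(\lambda). \tag{3}
$$

We assume $\chi>0$ along the stroke.

We follow the two mean values $x=\langle X\rangle$ and $h=\langle H_0\rangle$, which start at $(x_i,h_i)$. The extra work is

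$$
W^{\rm(ex)}=h(\tau)-\lambda_fx(\tau)-\mathcal E(\lambda_f). \tag{4}
$$

Its value for a sudden quench is $W^{\rm sud}=h_i-\lambda_fx_i-\mathcal E(\lambda_f)$. We call a stroke frictionless if $W^{\rm(ex)}=0$.

Two facts constrain the point $(x,h)$. First, the populations decrease with energy, so by passivity [20] every state obtained unitarily from the initial one satisfies

$$
h-\lambda x\ge\mathcal E(\lambda) \tag{5}
$$

for all such $\lambda$. If equality holds at some $\lambda$, the difference of the two sides is minimal there, and hence $x=-\mathcal E'(\lambda)$. In particular $x_i=-\mathcal E'(\lambda_i)$, and a frictionless stroke ends at $x_f=-\mathcal E'(\lambda_f)$.

Second, $H(\lambda)$ commutes with itself, which gives

$$
\dot h=\lambda(t)\,\dot x. \tag{6}
$$

The control is thus the slope of the trajectory in the $(x,h)$ plane.

## III. Lower bounds on the extra work

Equation (5) keeps the trajectory above the convex curve

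$$
U(x)=\sup_{\lambda\in J}\,[\mathcal E(\lambda)+\lambda x]. \tag{7}
$$

Here $J$ is any interval that contains the stroke and on which Eq. (5) holds. The quasi-static stroke runs along this curve, which encodes the adiabatic equation of state.

The height above the curve limits the speed. Suppose that

$$
\langle[X,[H_0,X]]\rangle\le K \tag{8}
$$

in every state. We allow $K$ to depend on $x$ unless stated otherwise. Apply to the current state a trial kick $e^{-isX}$, as in the proof of Bloch's theorem on persistent currents [21]. The kick leaves $x$ unchanged and turns $h$ into a function $h_s$. Its first derivative at $s=0$ is $i\langle[X,H_0]\rangle=-\dot x$. Its second derivative is the mean value (8) in the kicked state. The kicked state also obeys Eq. (5), so

$$
U(x)\le h_s\le h-s\dot x+\tfrac12Ks^2. \tag{9}
$$

Choosing $s=\dot x/K$, we obtain

$$
|\dot x|\le w(x,h),\qquad w=\sqrt{2K\,[h-U(x)]_+}, \tag{10}
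$$

where $[a]_+=\max(a,0)$.

We first consider monotone protocols. By Eq. (6), an increasing $\lambda$ bends a forward-moving trajectory upward. The trajectory then lies below its chord, where the allowed speed is lower. This suggests that the straight line, a plateau $\lambda=\mu$, is fastest. Let $\xi_\mu(\tau)$ be the distance covered along that line at the largest allowed speed:

$$
\xi_\mu(\tau)=\sup\Big\{\xi\ge0:\ \int_0^{\xi}\frac{d\xi'}{w(x_i+\xi',\,h_i+\mu\xi')}\le\tau\Big\}. \tag{11}
$$

Our first result is that **every monotone protocol satisfies**

$$
W^{\rm(ex)}\ \ge\ W^{\rm sud}-\sup_{\lambda_i\le\mu\le\lambda_f}(\lambda_f-\mu)\,\xi_\mu(\tau). \tag{12}
$$

In addition, a frictionless monotone stroke requires

$$
\tau\ge\tau_*=\int_{x_i}^{x_f}\frac{dx}{w\big(x,\,h_i+\mu_*(x-x_i)\big)},\qquad
\mu_*=\frac{U(x_f)-U(x_i)}{x_f-x_i}. \tag{13}
$$

The proof is given in Appendix A. It allows $x(t)$ to move back and forth, as it does in a medium with many frequencies. It also holds for any other speed bound $|\dot x|\le w(x,h)$ in which $w$ is nondecreasing in $h$.

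Our second result is in closed form and also covers nonmonotone protocols. Let $K$ be a constant, let $\chi(\lambda)\ge\chi_0>0$ on $[\lambda_i,\lambda_f]$, and define

$$
\Omega=\sqrt{K/\chi_0}.
$$

We label the class of protocols by a number $b$:

- $b=1/2$ denotes all monotone protocols.
- $b\ge1$ denotes all protocols with $\lambda_f-b\delta\le\lambda(t)\le\lambda_i+b\delta$. Thus $b=1$ means that the control stays between its end values.

Then **every protocol in class $b$ satisfies**

$$
W^{\rm(ex)}\ \ge\ \frac{\chi_0\delta^2}{2}\Big[1-4b\sin^2\frac{\Omega\tau}{4}\Big]^2
\qquad\text{for}\quad \tau\le\tau_b=\frac4\Omega\arcsin\frac1{2\sqrt b}. \tag{14}
$$

The proof is given in Appendix B. For monotone protocols the bracket equals $\cos(\Omega\tau/2)$. In particular, a frictionless stroke takes at least

$$
\tau_{1/2}=\pi\sqrt{\chi_0/K}\quad\text{(monotone)},\qquad
\tau_1=\frac{2\pi}{3}\sqrt{\chi_0/K}\quad\text{(between the end values)}, \tag{15}
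$$

where the subscripts in Eq. (15) are values of $b$.

Equation (14) cannot be improved in terms of $K$, $\chi_0$, $\delta$ and $b$. Take an oscillator of mass $M$ and frequency $\omega$, and let $X=q$ be its coordinate. Then $K=1/M$, $\chi=1/(M\omega^2)$ and $\Omega=\omega$. The extra work is exactly $\frac12\chi\,|\int e^{i\Omega t}d\lambda|^2$. Hold $\lambda=\lambda_i+b\delta$ during the first half of the stroke and $\lambda=\lambda_f-b\delta$ during the second. The three jumps are $b\delta$, $(1-2b)\delta$ and $b\delta$, and they give equality in Eq. (14) for every $\tau\le\tau_b$.

The constant $K$ is easy to obtain for interacting systems:

- For $H_0=-\sum_{j<k}J_{jk}\sigma^z_j\sigma^z_k$ and $X=\sum_j\sigma_j^x$, each commutator multiplies the norm of a bond term by at most 4. Hence one may take $K=16\sum_{j<k}|J_{jk}|$.
- For $N$ particles of mass $M$ with any position-dependent interaction and $X=\sum_jv(\mathbf r_j)$, one may take $K=N\max|\nabla v|^2/M$.

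When $K$ and $\chi_0$ are both extensive, $\Omega$ stays finite as $N\to\infty$. It also stays finite as $\delta\to0$. If $K$ is replaced by the equilibrium value of the double commutator, $\Omega$ becomes the familiar sum-rule estimate of a collective frequency [22].

We now return to the cycle. Equation (1) gives

$$
W_1+(1-\eta)W_3=Q_{\rm h}^{\rm adi}(\eta^{\rm adi}-\eta).
$$

Each extra work is therefore at most $Q_{\rm h}^{\rm adi}(\eta^{\rm adi}-\eta)/(1-\eta)$, and Eq. (14) turns this into a lower bound on each control time. Let $\chi_0$ bound the susceptibility of both strokes from below. Using $P\le\eta Q_{\rm h}^{\rm adi}/(\tau_1+\tau_3)$, we find the constraint

$$
P\le\frac{\eta\,Q_{\rm h}^{\rm adi}\,\Omega}{8\arcsin\sqrt{(1-\varepsilon)/(4b)}},\qquad
\varepsilon^2=\frac{2Q_{\rm h}^{\rm adi}(\eta^{\rm adi}-\eta)}{(1-\eta)\chi_0\delta^2}, \tag{16}
$$

valid whenever $0\le\varepsilon<1$. At the quasi-static efficiency it reads

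$$
P\le\frac{\Omega W_{\rm T}^{\rm adi}}{2\pi}\quad(b=\tfrac12),\qquad
P\le\frac{3\Omega W_{\rm T}^{\rm adi}}{4\pi}\quad(b=1). \tag{17}
$$

Both limits are attained. Add to the oscillator above a spin that enters only through $X=q-\sigma_z$. The spin is conserved during the strokes and changes neither $K$, $\chi$ nor the extra work. It supplies a positive $W_{\rm T}^{\rm adi}$ for a sufficiently large temperature ratio.

## IV. Two-level Otto engine

The first medium of Ref. [4] has

$$
H=\Delta\sigma_x+\lambda\sigma_z,\qquad E_\lambda=\sqrt{\Delta^2+\lambda^2}, \tag{18}
$$

so that $X=-\sigma_z$. Our $\lambda$ is the full $z$ component of the field, and $\Delta=\epsilon\sin\theta>0$ in the notation of Ref. [4]. We write $E_{i,f}$ for the end values of $E_\lambda$ and introduce the angles $\vartheta_{i,f}=\arctan(\lambda_{i,f}/\Delta)$ and $\Theta=\vartheta_f-\vartheta_i$.

The Bloch vector has the constant length $r=\tanh(\beta E_i)$, and

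$$
x_i=\frac{r\lambda_i}{E_i},\qquad h_i=-\frac{r\Delta^2}{E_i},\qquad W^{\rm sud}=2rE_f\sin^2\frac\Theta2 .
$$

The extra work equals $2rE_f\zeta$, where $\zeta$ is the transition probability. The Hamiltonian is real, so $\zeta$ is unchanged when the protocol is run backward. It is also unchanged under $\lambda\to-\lambda$. Combining these two operations if necessary, we may assume $\lambda_i+\lambda_f\le0$.

Since $\dot x=-2\Delta\langle\sigma_y\rangle$, the speed is known exactly:

$$
\dot x^2=4[\Delta^2(r^2-x^2)-h^2]. \tag{19}
$$

To obtain a bound that is nondecreasing in $h$, we replace $h^2$ for $h>h_i$ by its tangent $h_i^2+2h_i(h-h_i)$. The positive part of the resulting expression defines $w^2$. On the line $x=x_i+\xi$, $h=h_i+\mu\xi$ with $\mu\le0$,

$$
w^2=4\xi\Big[\frac{2r\Delta^2}{E_i}(\mu-\lambda_i)-E_\mu^2\,\xi\Big]_+ ,
$$

and Eq. (11) gives

$$
\xi_\mu(\tau)=\frac{2r\Delta^2}{E_i}(\mu-\lambda_i)\frac{\sin_*^2(E_\mu\tau)}{E_\mu^2},\qquad
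\sin_*z=\sin\min(z,\pi/2). \tag{20}
$$

For $\mu>0$ the same formula holds with $E_\mu$ replaced by $\Delta$. The product $(\lambda_f-\mu)(\mu-\lambda_i)$ decreases for $\mu>0$, so the supremum in Eq. (12) is reached at some $\mu\le0$.

Equation (20) as written is also the exact precession of the spin on a plateau $\mu$ of either sign. If $E_\mu\tau>\pi/2$, the plateau is left at $t=\pi/(2E_\mu)$ and the remaining time is spent at $\lambda_f$. The bound is therefore attained, and the least transition probability over all monotone protocols is

$$
\zeta_{\min}(\tau)=\sin^2\frac\Theta2-\frac{\Delta^2}{E_iE_f}\max_{\lambda_i\le\mu\le\lambda_f}
(\lambda_f-\mu)(\mu-\lambda_i)\frac{\sin_*^2(E_\mu\tau)}{E_\mu^2}. \tag{21}
$$

This formula is invariant under the operations used to arrange $\lambda_i+\lambda_f\le0$, so it holds for all end values. Inserting $W^{\rm(ex)}=2rE_f\zeta_{\min}$ for each stroke in Eq. (1) gives the largest power and the largest efficiency at the same time, for every pair $(\tau_1,\tau_3)$. The envelope of these points is the exact power–efficiency boundary for monotone driving. Steep smooth ramps approach it as closely as desired.

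With $\vartheta=\arctan(\mu/\Delta)$, the subtracted term in Eq. (21) equals $\sin(\vartheta-\vartheta_i)\sin(\vartheta_f-\vartheta)\sin_*^2(E_\mu\tau)$. It reaches $\sin^2(\Theta/2)$ only at the middle angle. Hence $\zeta_{\min}=0$ exactly when

$$
\tau\ge\tau_*=\frac{\pi}{2\Delta}\cos\frac{\vartheta_i+\vartheta_f}{2}. \tag{22}
$$

The special protocol of Ref. [4] has the first zero of its first-order extra work at $\tau_s=\pi(\sin\vartheta_f-\sin\vartheta_i)/(\Delta\Theta)$. At the quasi-static efficiency, the optimal monotone engine therefore has a power larger by the factor

$$
\frac{\tau_s}{\tau_*}=\frac{4\sin(\Theta/2)}{\Theta}, \tag{23}
$$

which lies between $4/\pi$ and $2$. For the parameters of Ref. [4], $\tau_s\approx5.92$ and $\tau_*\approx3.05$.

## V. Quantum harmonic Otto engine

We next take $N$ particles in an isotropic harmonic trap,

$$
H=H_0+\omega^2\hat I,\qquad \hat I=\frac M2\sum_j\mathbf r_j^2 .
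$$

The operator $H_0$ contains the kinetic energy and any position-dependent interaction. An expansion has $X=\hat I$ and $\lambda=-\omega^2$, and a compression has the opposite signs. The double commutator equals $2\hat I$ whatever the interaction. With $I=\langle\hat I\rangle$, Eq. (10) becomes

$$
\dot I^2\le4I\,[h-U(I)],\qquad U(I)=\sup_\omega\,[\mathcal E(\omega)-\omega^2I]. \tag{24}
$$

Equations (12) and (13) then bound the extra work of any trapped gas in terms of its adiabatic energy $\mathcal E(\omega)$ alone.

Suppose now that the gas is scale invariant, so that $\mathcal E=S\omega$ with a constant $S$. This covers the single oscillator of Ref. [4], for which $S=\frac12\coth(\beta\omega_i/2)$. It also covers ideal gases, inverse-square interactions and the unitary Fermi gas [23]. We have

$$
U=\frac{S^2}{4I},\qquad I_i=\frac{S}{2\omega_i},\qquad h_i=\omega_i^2I_i,\qquad W^{\rm sud}=I_i(\omega_i-\omega_f)^2 .
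$$

On a plateau of frequency $\omega$, equality in Eq. (24) reads

$$
\dot I^2=4(I-I_i)\,[(\omega_i^2-\omega^2)I_i-\omega^2(I-I_i)].
$$

The solution that leaves $I_i$ at once is

$$
I(t)-I_i=I_i\,(\omega_i^2-\omega^2)\frac{\sin^2\omega t}{\omega^2}. \tag{25}
$$

The true motion obeys the virial equation $\ddot I=2h-2\omega^2I$ [23], with $h=h_i-\omega^2(I-I_i)$ and $\dot I(0)=0$. Its solution is again Eq. (25), so the bound (12) is attained.

Let the cycle run between the frequencies $\omega_0>\omega_1$. The least extra work of either stroke, over all monotone protocols, is

$$
W^{\rm(ex)}_{\min}=\frac{S}{2\omega_i}\,G(\tau),\qquad
G(\tau)=(\omega_0-\omega_1)^2-\max_{\omega_1\le\omega\le\omega_0}
(\omega_0^2-\omega^2)(\omega^2-\omega_1^2)\frac{\sin_*^2\omega\tau}{\omega^2}. \tag{26}
$$

Write $S_{\rm h}$ and $S_{\rm c}$ for the values of $S$ in the hot and cold states. The exact monotone boundary follows from Eq. (1) with

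$$
W_{\rm T}^{\rm adi}=(\omega_0-\omega_1)(S_{\rm h}-S_{\rm c}),\qquad Q_{\rm h}^{\rm adi}=\omega_0(S_{\rm h}-S_{\rm c}),
$$

$$
W_1=\frac{S_{\rm h}G(\tau_1)}{2\omega_0},\qquad W_3=\frac{S_{\rm c}G(\tau_3)}{2\omega_1}.
$$

The factor $(\omega_0^2-\omega^2)(\omega^2-\omega_1^2)/\omega^2$ has its only maximum, $(\omega_0-\omega_1)^2$, at $\omega=\sqrt{\omega_0\omega_1}$. Therefore $G=0$ exactly when $\tau\ge\tau_*=\pi/(2\sqrt{\omega_0\omega_1})$. The known step at the geometric mean frequency [18] is thus the fastest monotone frictionless stroke. The largest power at the quasi-static efficiency is

$$
P=\frac{\sqrt{\omega_0\omega_1}}{\pi}\,W_{\rm T}^{\rm adi}. \tag{27}
$$

The special protocol of Ref. [4] needs $\tau_s=\pi(\omega_0-\omega_1)/[\omega_0\omega_1\ln(\omega_0/\omega_1)]$. The gain in power is

$$
\frac{\tau_s}{\tau_*}=\frac{2\sinh a}{a}>2,\qquad a=\frac12\ln\frac{\omega_0}{\omega_1}. \tag{28}
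$$

For $\omega_0=2$ and $\omega_1=1$, the control time falls from about $2.27$ to about $1.11$. The nonmonotone protocols of Refs. [7,9] are faster still. For weak strokes they need $2/3$ of $\tau_*$, which is the ratio of the two general limits in Eq. (15).

Without scale invariance the bound (12) need not be attained, but it is still exact to leading order at short times. Since $U$ lies above its tangent at $x_i$, Eq. (11) gives $\xi_\mu\le I_i(\mu-\lambda_i)\tau^2+o(\tau^2)$. The true plateau motion has $\ddot x(0)=(\mu-\lambda_i)\langle[X,[H_0,X]]\rangle=2I_i(\mu-\lambda_i)$ and reaches this value. For every trapped gas, the least extra work of a monotone stroke is therefore

$$
W^{\rm sud}-\tfrac14I_i(\omega_0^2-\omega_1^2)^2\tau^2+o(\tau^2).
$$

The time (13) shows how interactions enter. For a weak stroke it tends to $\pi\sqrt{\chi/K}$, which equals $\pi\sqrt{2-\gamma}/(2\omega)$ if $\mathcal E\propto\omega^\gamma$. A three-dimensional Thomas–Fermi condensate has $\gamma=6/5$. The limit is then $\pi/(\sqrt5\,\omega)$, half the period of its breathing mode [24].

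## VI. Conclusion

We have bounded the extra work of a finite-time stroke for any working medium with one linear control. The bounds need only the adiabatic energy and one double commutator. They hold beyond linear response and adiabatic perturbation theory, and they give a sharp limit on the power of an Otto engine at its quasi-static efficiency.

For the two-level system, the harmonic oscillator and scale-invariant gases, a single plateau attains the monotone bound at every control time. This determines their exact power–efficiency boundary under monotone driving and improves on the special protocols of Ref. [4].

The bounds are not tight for every medium. A chain driven across a critical point, for example, can need much longer than Eq. (15) to become nearly frictionless [13]. Higher sum rules may capture this slowing down.

## Appendix A: Monotone protocols

Here we prove Eqs. (12) and (13). Let $\lambda(t)$ be nondecreasing, with $\lambda(0)=\lambda_i$ and $\lambda(\tau)=\lambda_f$, and put $\xi=x-x_i$. The functions $\xi$ and $h$ are continuous, also at jumps of $\lambda$. Integrating Eq. (6) by parts gives, for any constant $c$,

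$$
h(t_2)-h(t_1)=\big[\lambda\,(\xi-c)\big]_{t_1}^{t_2}-\int_{t_1}^{t_2}(\xi-c)\,d\lambda, \tag{A1}
$$

where $d\lambda\ge0$ includes the jumps.

*The displacement is never negative.* With $c=0$, Eq. (A1) gives

$$
h(t)-\lambda_ix(t)-\mathcal E(\lambda_i)=\int_0^t[\xi(t)-\xi(t')]\,d\lambda(t').
$$

At a time when $\xi$ is smallest, the right side is not positive. Equation (5) must then hold with equality at $\lambda_i$, so $x=x_i$ at that time. Hence $\xi\ge0$ throughout.

*The motion after the largest displacement does not help.* Let $\xi$ take its maximum $\xi_m$ at time $t_m$, and put $h_m=h(t_m)$. If $\xi_m=0$, then $x$ and $h$ are constant and $W^{\rm(ex)}=W^{\rm sud}$. Otherwise define $\mu=(h_m-h_i)/\xi_m$. Equation (A1) gives

$$
\mu\,\xi_m=\lambda(t_m)\,\xi_m-\int_0^{t_m}\xi\,d\lambda .
$$

Since $0\le\xi\le\xi_m$, we have $\lambda_i\le\mu\le\lambda_f$. Applying Eq. (A1) on $[t_m,\tau]$ with $c=\xi_m$, we obtain

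$$
\begin{aligned}
W^{\rm(ex)}&=h_m-\lambda_f(x_i+\xi_m)-\mathcal E(\lambda_f)+\int_{t_m}^\tau(\xi_m-\xi)\,d\lambda\\
&\ge W^{\rm sud}-(\lambda_f-\mu)\,\xi_m .
\end{aligned} \tag{A2}
$$

*The trajectory lies below its chord.* For $t\le t_m$, use Eq. (A1) on $[0,t]$ with $c=0$ and on $[t,t_m]$ with $c=\xi_m$. This gives

$$
h(t)-h_i\le\lambda(t)\,\xi(t),\qquad h_m-h(t)\ge\lambda(t)\,[\xi_m-\xi(t)].
$$

Multiply the first inequality by $\xi_m-\xi(t)\ge0$ and the second by $\xi(t)\ge0$. Comparing them yields $[h(t)-h_i]\,\xi_m\le(h_m-h_i)\,\xi(t)$, that is,

$$
h(t)\le h_i+\mu\,\xi(t). \tag{A3}
$$

*The chord is traversed fastest.* Because $w$ is nondecreasing in $h$, Eq. (A3) gives $|\dot\xi|\le w(x_i+\xi,h_i+\mu\xi)$ for $t\le t_m$. Every value between $0$ and $\xi_m$ is crossed at least once, so

$$
t_c\equiv\int_0^{\xi_m}\frac{d\xi}{w(x_i+\xi,\,h_i+\mu\xi)}\le t_m\le\tau. \tag{A4}
$$

Thus $\xi_m\le\xi_\mu(\tau)$, and Eq. (A2) proves Eq. (12).

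Finally, suppose $W^{\rm(ex)}=0$. The first line of Eq. (A2) is a sum of two nonnegative parts, so Eq. (5) holds with equality at $\lambda_f$ at time $t_m$. Then $x(t_m)=x_f$ and $h_m=U(x_f)$. Since $h_i=U(x_i)$, we have $\mu=\mu_*$, and Eq. (A4) is Eq. (13).

## Appendix B: The closed-form bound

Here we prove Eq. (14). Take $J=[\lambda_i,\lambda_f]$ in Eq. (7). The maximizing value $\nu(x)=U'(x)$ equals $\lambda_i$ for $x\le x_i$ and $\lambda_f$ for $x\ge x_f$. In between it solves $-\mathcal E'(\nu)=x$. It is therefore continuous and nondecreasing, with slope at most $1/\chi_0$.

We use the time $z=\Omega t$, with a prime for $d/dz$, and the variables

$$
f=\frac{\nu(x)-\lambda_i}{\delta},\qquad g=1-f,\qquad
u=\sqrt{\frac{2[h-U(x)]}{\chi_0\delta^2}},\qquad \ell=\frac{\lambda-\lambda_i}{\delta}.
$$

Both $f$ and $g$ lie in $[0,1]$, and initially $f=u=0$.

Equation (10) states that $x'=\chi_0\delta\,\sigma u$ with $|\sigma|\le1$. Equation (6) then gives $(u^2)'=2\sigma u(\ell-f)$, so $u$ is Lipschitz continuous. Setting $\sigma=0$ where $u=0$, we have almost everywhere

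$$
f'=\kappa\sigma u,\qquad u'=\sigma(\ell-f),\qquad |\sigma|\le1,\quad0\le\kappa\le1. \tag{B1}
$$

In particular, $u-f'\ge0$.

If $\nu<\lambda_f$, then $x\le-\mathcal E'(\nu)$, and

$$
\begin{aligned}
U(x)-\lambda_fx-\mathcal E(\lambda_f)&\ge\mathcal E(\nu)-\mathcal E(\lambda_f)+(\lambda_f-\nu)\,\mathcal E'(\nu)\\
&=\int_\nu^{\lambda_f}(\lambda_f-\lambda)\chi(\lambda)\,d\lambda\ \ge\ \tfrac12\chi_0\delta^2g^2 .
\end{aligned}
$$

If $\nu=\lambda_f$, both ends of this chain vanish. Adding $h-U$ gives, at any point with $h\ge U(x)$,

$$
h-\lambda_fx-\mathcal E(\lambda_f)\ge\tfrac12\chi_0\delta^2R^2,\qquad R=\sqrt{g^2+u^2}. \tag{B2}
$$

It remains to bound $R$ from below.

*Monotone protocols.* If $\xi_m=0$, the claim follows from Eq. (B2) at the initial point, where $R=1$. Otherwise, by Eq. (A2), it suffices to bound $R$ at the end point $(x_i+\xi_m,h_m)$ of the chord.

Traverse the chord at the speed $w$. This takes the time $t_c\le\tau\le\pi/\Omega$, and the motion obeys Eq. (B1) with $\sigma=1$ and a constant $\ell$. Put $\phi=\Omega t_c/2\le\pi/2$. Then

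$$
\frac{d}{dz}\big[u\sin(z-\phi)+(\ell-f)\cos(z-\phi)\big]=(u-f')\cos(z-\phi)\ge0
$$

on $[0,2\phi]$. Comparing the two ends gives $u\sin\phi\ge f\cos\phi$ at the end point. There,

$$
R\ge g\cos\phi+u\sin\phi\ge\cos\phi\ge\cos(\Omega\tau/2).
$$

This proves Eq. (14) for $b=1/2$.

*Bounded protocols, first half of the stroke.* Now $b\ge1$ and $1-b\le\ell\le b$, and we follow the true motion. Put $\phi=\Omega\tau/2$. The condition $\tau\le\tau_b$ means $b(1-\cos\phi)\le1/2$ and $\phi\le\pi/3$. For $0\le\psi\le\phi$ define

$$
F_\psi(z)=g\cos(z-\psi)+u\sin(z-\psi),
$$

whose derivative is

$$
F_\psi'=(u-f')\cos(z-\psi)+(u'-g)\sin(z-\psi). \tag{B3}
$$

Suppose that $f\le1/2$ on $[0,\psi]$. Then $u'\le|\ell-f|\le b-f$, so $u'-g\le b-1$. Hence $F_\psi'\ge-(b-1)\sin(\psi-z)$ on this interval. Integrating from $F_\psi(0)=\cos\psi$ to $F_\psi(\psi)=1-f(\psi)$ gives

$$
f(\psi)\le b(1-\cos\psi).
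$$

The right side is below $1/2$ for $\psi<\phi$, so $f$ cannot first reach $1/2$ before $z=\phi$. We may therefore take $\psi=\phi$ and obtain

$$
g(\phi)\ge1-b(1-\cos\phi). \tag{B4}
$$

*Bounded protocols, second half of the stroke.* For $\alpha=z-\phi\in[0,\phi]$ define the Lipschitz function

$$
L(z)=\max_{0\le\alpha_1\le\alpha}(g\cos\alpha_1+u\sin\alpha_1).
$$

It satisfies $L\le R$ and $L(\phi)=g(\phi)$. We show that $L'\ge-b\sin\alpha$ almost everywhere. There are three cases.

1. Let $u\cos\alpha\ge g\sin\alpha$ and $\sigma\ge0$. Then $L=F_\phi$. Since $1-b-f\le0$, we have $u'\ge1-b-f$, so $u'-g\ge-b$. Equation (B3) gives the claim.

2. Let $u\cos\alpha\ge g\sin\alpha$ and $\sigma<0$. Again $L=F_\phi$, and now $f'\le0$ and $u'\ge f-b$. Equation (B3) gives
$$
L'\ge u\cos\alpha+(f-b-g)\sin\alpha\ge(f-b)\sin\alpha\ge-b\sin\alpha .
$$

3. Let $u\cos\alpha<g\sin\alpha$. Then $L=R>0$ and $u/R<\sin\alpha$. Equation (B1) gives $RR'=\sigma u(\ell-f-\kappa g)$. Since $0\le f+\kappa g\le1$, the last factor has modulus at most $b$. Hence $R'\ge-bu/R\ge-b\sin\alpha$.

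Integrating over the second half and using Eq. (B4), we find

$$
R(2\phi)\ge L(2\phi)\ge1-2b(1-\cos\phi)=1-4b\sin^2\frac{\Omega\tau}{4}\ge0 .
$$

Together with Eq. (B2), this proves Eq. (14) for $b\ge1$.
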